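\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\title{Split torsion pairs and almost hereditary coherent rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gldim}{gl.dim}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ModR}{\mathrm{Mod}\textrm{-}R}
\newcommand{\modR}{\mathrm{mod}\textrm{-}R}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
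\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

\begin{document}

\begin{abstract}
\v S\v tov\'\i\v cek, Kerner and Trlifaj proved that a right noetherian ring is quasi-tilted if and only if it is almost hereditary. We extend this to all semilocal right coherent rings, which covers the Krull--Schmidt case, and to all right coherent rings whose finitely presented modules have finite uniform dimension. The underlying theorem on abelian categories needs neither projective objects nor a bound on the global dimension. We show that the equivalence fails for arbitrary right coherent rings. We also show that its analog for the category of all modules fails even over a noetherian ring, which settles a problem left open by Colpi, Fuller and Gregorio.
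\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Quasi-tilted algebras were introduced by Happel, Reiten and Smal\o{} \cite{HRS} as endomorphism algebras of tilting objects in hereditary abelian categories. Much of their usefulness comes from the fact that they can be recognized one module at a time, by computing projective and injective dimensions. The proofs of this fact rest on chain conditions. In this paper we replace the chain conditions by a much weaker bound on numbers of direct summands, and we show that some finiteness assumption is indispensable.

\medskip

Let $R$ be a right coherent ring and $\modR$ the abelian category of finitely presented right $R$-modules. The conditions in question are the following, all dimensions being computed in $\modR$:
\begin{enumerate}
\item[(i)] $R$ is \emph{quasi-tilted}: $R \cong \End(T)$ for a tilting object $T$ of a skeletally small hereditary abelian category.
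\item[(ii)] $\modR$ has a split torsion pair $(\X,\Y)$ with $R \in \Y$ and $\pd Y \leq 1$ for all $Y \in \Y$.
\item[(iii)] $R$ is \emph{almost hereditary}: $\gldim(\modR) \leq 2$, and every indecomposable $M \in \modR$ satisfies $\pd M \leq 1$ or $\id M \leq 1$.
\end{enumerate}
They are equivalent for artin algebras by \cite{HRS}. \v S\v tov\'\i\v cek, Kerner and Trlifaj \cite{SKT} proved (i)$\iff$(ii) for all right coherent rings, and (ii)$\iff$(iii) for right noetherian rings. In another direction, Coelho and Lanzilotta \cite{CL} dropped the bound on the global dimension for artin algebras. They showed that the second half of (iii) holds exactly when there is a split torsion pair $(\X,\Y)$ with injective dimension $\leq 1$ on $\X$ and projective dimension $\leq 1$ on $\Y$. Buan and Zhou \cite{BZ} later related these algebras to two-term silting complexes.

Our finiteness assumption is that $\modR$ be \emph{locally weighted} (Definition~\ref{defn:weight}). It holds as soon as one can attach positive integers to the non-zero modules in a way that is additive on direct sums and subadditive on extensions. We prove the following.

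\begin{mainthm}
Conditions \emph{(i)}, \emph{(ii)} and \emph{(iii)} are equivalent for every right coherent ring $R$ such that $\modR$ is locally weighted. In particular, they are equivalent if $R$ is right coherent and one of the following holds:
\begin{enumerate}
\item[(a)] $R$ is semilocal;
\item[(b)] $\modR$ is a Krull--Schmidt category;
\item[(c)] every finitely presented module has finite uniform dimension, as is the case if $R$ is right noetherian or, more generally, has right Krull dimension.
\end{enumerate}
\end{mainthm}

We deduce this from Theorem~\ref{thm:split}, which extends the result of Coelho and Lanzilotta to all locally weighted abelian categories. Its proof is short, and it does not use the noetherian case.

\medskip

Colpi, Fuller and Gregorio \cite{CF,CFG} studied the corresponding notions for the category $\ModR$ of all modules over an arbitrary ring. With dimensions now computed in $\ModR$, the analogs of (ii) and (iii) are:
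\begin{enumerate}
\item[(II)] $\ModR$ has a split torsion pair $(\X,\Y)$ with $R \in \Y$ and $\pd Y \leq 1$ for all $Y \in \Y$.
\item[(III)] $\gldim(\ModR) \leq 2$, and every module has the form $M' \oplus M''$ with $\pd M' \leq 1$ and $\id M'' \leq 1$.
\end{enumerate}
The rings satisfying (II) are the right quasitilted rings of \cite{CF}. It is easy to see that (II) implies (III), and the precise relation between the analogs of (ii) and (iii) is recorded as an open problem in \cite[\S1]{SKT}. Our second result settles this problem. It also shows that the Main Theorem does not extend to all right coherent rings.

\begin{thm} \label{thm:counter}
\begin{enumerate}
\item There is a right coherent ring of right global dimension $2$ which does not satisfy \emph{(ii)}, although each finitely presented module has the form $M' \oplus M''$ with $\pd M' \leq 1$ and $\id M'' \leq 1$ in $\ModR$. In particular, \emph{(iii)} does not imply \emph{(ii)}.
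\item For each prime $p$, the noetherian ring $\left(\begin{smallmatrix} \Z & \Z/p\Z \\ 0 & \Z/p\Z \end{smallmatrix}\right)$ satisfies \emph{(III)}, but not \emph{(II)}.
\item Over each field there is a finite dimensional quasi-tilted algebra which satisfies neither \emph{(III)} nor \emph{(II)}.
\end{enumerate}
\end{thm}

Thus for right noetherian rings we have
\[ \mathrm{(II)} \implies \mathrm{(III)} \implies \mathrm{(iii)} \iff \mathrm{(ii)}, \]
and neither of the first two implications can be reversed. Of course, the ring in (2) remains a counterexample if (III) is required only for indecomposable modules.

\medskip

Section~\ref{sec:prelim} fixes the terminology, and weights are introduced in Section~\ref{sec:weights}. The theorem on abelian categories is proved in Section~\ref{sec:split} and the Main Theorem in Section~\ref{sec:rings}. The examples which prove Theorem~\ref{thm:counter} occupy Section~\ref{sec:expl}.

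\section{Preliminaries}
\label{sec:prelim}

Rings are associative and unital, and modules are right modules. In an abelian category $\B$ we use Yoneda's $\Ext$. We write $\pd M \leq n$ if $\Ext^{n+1}_\B(M,-) = 0$, and $\id M \leq n$ if $\Ext^{n+1}_\B(-,M) = 0$. The corresponding higher $\Ext$-functors then vanish as well. We write $\gldim \B \leq n$ if $\Ext^{n+1}_\B(-,-) = 0$. The category is \emph{Krull--Schmidt} if each object is a finite direct sum of objects with local endomorphism rings.

If $R$ is right coherent, the $\Ext$-groups of $\modR$ agree with those of $\ModR$. So projective dimension has the same meaning in both categories. The injective dimension in $\modR$ is the FP-injective dimension, and $\gldim(\modR)$ is the weak global dimension of $R$. These are bounded above by their counterparts in $\ModR$, with equality for right noetherian $R$. Hence (iii) agrees with the definition in \cite{SKT} for such rings.

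A \emph{split torsion pair} in $\B$ is a pair $(\X,\Y)$ of full subcategories, closed under isomorphisms, such that $\Hom_\B(\X,\Y) = 0$ and each object has the form $X \oplus Y$ with $X \in \X$ and $Y \in \Y$. Then $\Ext^1_\B(\Y,\X) = 0$, and each indecomposable object lies in $\X$ or in $\Y$. The class $\X$ is closed under quotients and existing coproducts, and $\Y$ under subobjects and existing products.

As in \cite{SKT}, an object $T$ of a skeletally small abelian category is \emph{tilting} if $\pd T \leq 1$, $\Ext^1(T,T) = 0$, and $\Hom(T,M) \oplus \Ext^1(T,M)$ is a non-zero finitely generated $\End(T)$-module for each $M \neq 0$. The only result of \cite{SKT} that we use is the following.

\begin{prop}[{\cite[Main Theorem]{SKT}}] \label{prop:SKT}
Conditions \emph{(i)} and \emph{(ii)} are equivalent for every right coherent ring.
\end{prop}

Finally, we recall a standard fact about pullbacks and pushouts.

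\begin{lem} \label{lem:square}
Consider a commutative diagram with exact rows in an abelian category:
\[
\begin{CD}
0 @>>> L @>>> M @>>> N @>>> 0 \\
@. @V{\lambda}VV @VVV @VV{\nu}V \\
0 @>>> L' @>>> M' @>>> N' @>>> 0.
\end{CD}
\]
If $\lambda$ is invertible, there is an exact sequence $0 \to M \to N \oplus M' \to N' \to 0$. If $\nu$ is invertible, there is an exact sequence $0 \to L \to L' \oplus M \to M' \to 0$.
\end{lem}

\section{Weights on abelian categories}
\label{sec:weights}

In this section we introduce our substitute for composition length. Unlike length, it need not decrease on passing to a subobject or to a quotient.

\begin{defn} \label{defn:weight}
Let $\B$ be a skeletally small abelian category, and $\E$ a full subcategory closed under extensions and direct summands. A \emph{weight} on $\E$ assigns to each $M \in \E$ an integer $w(M) \geq 0$, depending only on the isomorphism class of $M$, such that
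\begin{enumerate}
\item[(W1)] $w(M) > 0$ if $M \neq 0$;
\item[(W2)] $w(L \oplus N) = w(L) + w(N)$;
\item[(W3)] $w(M) \leq w(L) + w(N)$ for each exact sequence $0 \to L \to M \to N \to 0$ with terms in $\E$.
\end{enumerate}
We call $\B$ \emph{locally weighted} if each object belongs to such a subcategory $\E$ which admits a weight.
\end{defn}

By (W1) and (W2), each object of a locally weighted category is a finite direct sum of indecomposable objects. The decomposition need not be unique.

\begin{prop} \label{prop:weights}
Let $R$ be a right coherent ring satisfying one of the conditions \emph{(a)}, \emph{(b)}, \emph{(c)} of the Main Theorem. Then there is a weight on $\modR$.
\end{prop}

\begin{proof}
(a) Let $J$ be the Jacobson radical of $R$, and let $w(M)$ be the length of $M/MJ$. This is finite because $R/J$ is semisimple artinian. Nakayama's Lemma gives (W1). The functor $- \otimes_R R/J$ is additive and right exact, which gives (W2) and (W3).

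(b) Here $R_R$ is a finite direct sum of modules with local endomorphism rings. So $R$ is semiperfect, and (a) applies.

(c) Let $w(M)$ be the uniform dimension of $M$. Then (W1) and (W2) are standard. Given a submodule $L \subseteq M$, choose $L' \subseteq M$ maximal with $L \cap L' = 0$. Then $L \oplus L'$ is essential in $M$ and $L'$ embeds in $M/L$, which gives (W3). For the fact that finitely generated modules over a ring with right Krull dimension have finite uniform dimension, see \cite[\S6.2]{MR}.
\end{proof}

The next example explains why we ask for weights only locally.

\begin{expl}
Let $\B$ be a skeletally small abelian category which is linear over a field and has finite dimensional $\Hom$-spaces. Given $M \in \B$, let $\E$ consist of the objects all of whose non-zero quotients receive a non-zero morphism from $M$. Then $\E$ contains $M$ and is closed under quotients and extensions, and $\dim \Hom_\B(M,-)$ is a weight on $\E$. So $\B$ is locally weighted.
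\end{expl}

\section{Split torsion pairs}
\label{sec:split}

The goal of this section is the following theorem. For finitely generated modules over an artin algebra it is due to Coelho and Lanzilotta \cite{CL}.

\begin{thm} \label{thm:split}
The following are equivalent for a locally weighted abelian category $\B$:
\begin{enumerate}
\item Each indecomposable $M \in \B$ satisfies $\pd M \leq 1$ or $\id M \leq 1$.
\item There is a split torsion pair $(\X,\Y)$ in $\B$ such that $\id X \leq 1$ for all $X \in \X$ and $\pd Y \leq 1$ for all $Y \in \Y$.
\end{enumerate}
\end{thm}

Clearly (2) implies (1). So \emph{throughout the rest of this section, $\B$ is a locally weighted abelian category satisfying} (1). As in \cite{HRS} and \cite{SKT}, we start from the class $\C$ of all indecomposable objects of projective dimension $\geq 2$. We put
\begin{align*}
\Y &= \{ Y \in \B \mid \Hom_\B(\C,Y) = 0 \}, \\
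\X &= \{ X \in \B \mid \id X \leq 1 \text{ and } \Hom_\B(X,\Y) = 0 \}.
\end{align*}
Both classes are closed under finite direct sums and direct summands, and $\C \subseteq \X$ by (1).

\begin{lem} \label{lem:closure}
Each object of $\B$ has the form $M' \oplus M''$ with $\pd M' \leq 1$ and $M'' \in \X$. Moreover, the following hold for each exact sequence $0 \to L \to M \to N \to 0$:
\begin{enumerate}
\item If $L \in \X$, then $M \in \X$ if and only if $N \in \X$.
\item If $\pd N \leq 1$, then $\pd M \leq 1$ if and only if $\pd L \leq 1$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first claim, decompose the object into indecomposables and use $\C \subseteq \X$. In (1) we have $\Ext^2_\B(-,M) \cong \Ext^2_\B(-,N)$, and $\Hom_\B(N,Y) \cong \Hom_\B(M,Y)$ for all $Y \in \Y$. In (2) we have $\Ext^2_\B(M,-) \cong \Ext^2_\B(L,-)$.
\end{proof}

We have to show that each indecomposable object outside $\X$ lies in $\Y$. Accordingly, we call a pair $(X,Y)$ of indecomposable objects an \emph{obstruction} if
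\[ X \in \C, \qquad Y \notin \X, \qquad \Hom_\B(X,Y) \neq 0. \]
Since $\C \subseteq \X$, we then have $X \in \X$ and $\pd Y \leq 1$.

The next lemma turns an obstruction into an extension. Its model is the exact sequence $0 \to X \to \Img f \oplus E \to Y \to 0$ which Happel and Ringel \cite{HR} attach to a morphism $f: X \to Y$ over a hereditary algebra. Related constructions are used in \cite[Chapter II]{HRS} and \cite[\S6]{SKT}. That sequence need not exist in our setting, so we modify the image.

\begin{lem} \label{lem:extension}
For each obstruction $(X,Y)$ there is an exact sequence
\[ 0 \longrightarrow X \longrightarrow U \oplus E \longrightarrow Y \longrightarrow 0 \]
such that $U \neq 0$, $\pd E \geq 2$ and $E \notin \X$.
\end{lem}

\begin{proof}
Let $G$ be an indecomposable direct summand of the image of a non-zero morphism $X \to Y$. Then $G$ is both a quotient of $X$ and a subobject of $Y$, so there are exact sequences
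\[ 0 \to K \to X \to G \to 0 \qquad \text{and} \qquad 0 \to G \to Y \to Q \to 0. \]
As $G$ is indecomposable, one of the following two cases occurs.

\medskip
Case 1: $\pd G \leq 1$.

Write $K = K' \oplus K''$ with $\pd K' \leq 1$ and $K'' \in \X$, and put $U = X/K''$. The exact sequence $0 \to K' \to U \to G \to 0$ shows that $U \neq 0$ and $\pd U \leq 1$. There is a commutative diagram with exact rows
\[
\begin{CD}
0 @>>> K'' @>>> X @>>> U @>>> 0 \\
@. @| @VVV @VVV \\
0 @>>> K'' @>>> X/K' @>>> G @>>> 0 \\
@. @| @VVV @VVV \\
0 @>>> K'' @>>> E @>>> Y @>>> 0.
\end{CD}
\]
Its upper half consists of the canonical maps. The lower half exists because $\Ext^2_\B(Q,K'') = 0$, so that $\Ext^1_\B(Y,K'') \to \Ext^1_\B(G,K'')$ is surjective.

Lemma~\ref{lem:square}, applied to the top and bottom rows, gives an exact sequence $0 \to X \to U \oplus E \to Y \to 0$. By Lemma~\ref{lem:closure}(2) we have $\pd (U \oplus E) \geq 2$, hence $\pd E \geq 2$. Lemma~\ref{lem:closure}(1), applied to the bottom row, gives $E \notin \X$.

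\medskip
Case 2: $G \in \X$.

Write $Q = Q' \oplus Q''$ with $\pd Q' \leq 1$ and $Q'' \in \X$. Let $V$ and $U$ be the preimages in $Y$ of $Q'$ and $Q''$, respectively. The exact sequence $0 \to G \to U \to Q'' \to 0$ shows that $0 \neq U \in \X$. This time there is a commutative diagram with exact rows
\[
\begin{CD}
0 @>>> X @>>> E @>>> Q' @>>> 0 \\
@. @VVV @VVV @| \\
0 @>>> G @>>> V @>>> Q' @>>> 0 \\
@. @VVV @VVV @| \\
0 @>>> U @>>> Y @>>> Q' @>>> 0.
\end{CD}
\]
Its lower half consists of the canonical maps. The upper half exists because $\Ext^2_\B(Q',K) = 0$, so that $\Ext^1_\B(Q',X) \to \Ext^1_\B(Q',G)$ is surjective.

Again Lemma~\ref{lem:square} gives an exact sequence $0 \to X \to U \oplus E \to Y \to 0$. By Lemma~\ref{lem:closure}(1) we have $U \oplus E \notin \X$, hence $E \notin \X$. Lemma~\ref{lem:closure}(2), applied to the top row, gives $\pd E \geq 2$.
\end{proof}

The two properties of $E$ cannot be carried by the same indecomposable summand. As a result, each obstruction produces two new ones, and a non-zero summand is left over.

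\begin{lem} \label{lem:two}
For each obstruction $(X,Y)$ there is an exact sequence
\[ 0 \longrightarrow X \longrightarrow X_1 \oplus Y_1 \oplus W \longrightarrow Y \longrightarrow 0 \]
such that $W \neq 0$ and both $(X_1,Y)$ and $(X,Y_1)$ are obstructions.
\end{lem}

\begin{proof}
Take the sequence from Lemma~\ref{lem:extension} and fix a decomposition of $E$ into indecomposables. Some summand $X_1$ lies in $\C$, and some summand $Y_1$ lies outside $\X$. They are different summands, since $\C \subseteq \X$. Let $W \neq 0$ be the direct sum of $U$ and the remaining summands.

Suppose that the component $X_1 \to Y$ is zero. Then $X \cong X_1 \oplus \Ker(Y_1 \oplus W \to Y)$. As $X$ is indecomposable, the epimorphism $Y_1 \oplus W \to Y$ has zero kernel. This contradicts the indecomposability of $Y$.

Dually, suppose that the component $X \to Y_1$ is zero. Then $Y \cong Y_1 \oplus \Coker(X \to X_1 \oplus W)$. Hence $X \cong X_1 \oplus W$, again a contradiction.
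\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Suppose that there is an obstruction. The direct sum of its two members lies in a subcategory $\E$ with a weight $w$, as in Definition~\ref{defn:weight}. Among the obstructions with both members in $\E$, choose $(X,Y)$ for which $m = w(X) + w(Y)$ is minimal.

The objects $X_1$, $Y_1$ and $W$ from Lemma~\ref{lem:two} lie in $\E$, and by (W2) and (W3),
\[ w(X_1) + w(Y_1) + w(W) \leq m. \]
Applying the minimality of $m$ to both $(X_1,Y)$ and $(X,Y_1)$, we get
\[ 2m \leq \big(w(X_1) + w(Y)\big) + \big(w(X) + w(Y_1)\big) \leq 2m - w(W). \]
Since $W \neq 0$, this contradicts (W1).

So there are no obstructions, and each indecomposable object lies in $\X$ or in $\Y$. As $\Hom_\B(\X,\Y) = 0$, the pair $(\X,\Y)$ is a split torsion pair. The objects of $\X$ have injective dimension $\leq 1$ by definition. Those of $\Y$ have no direct summand in $\C$, so they have projective dimension $\leq 1$.
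\end{proof}

\section{Almost hereditary rings}
\label{sec:rings}

We now return to rings. The easy implication holds without any finiteness assumption. The argument is the known one, cf.\ \cite[\S6]{SKT}, where it is credited to Colpi, Fuller and Gregorio.

\begin{lem} \label{lem:easy}
Let $\B$ be an abelian category with enough projectives. Let $(\X,\Y)$ be a split torsion pair such that $\Y$ contains the projectives and $\pd Y \leq 1$ for all $Y \in \Y$. Then $\gldim \B \leq 2$ and $\id X \leq 1$ for all $X \in \X$.

In particular, \emph{(ii)} implies \emph{(iii)} for every right coherent ring, and \emph{(II)} implies \emph{(III)} for every ring.
\end{lem}

\begin{proof}
Given $M \in \B$, take an exact sequence $0 \to \Omega \to P \to M \to 0$ with $P$ projective. Then $\Omega \in \Y$. So $\pd M \leq 2$, and $\Ext^2_\B(M,X) \cong \Ext^1_\B(\Omega,X) = 0$ for each $X \in \X$.
\end{proof}

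For the converse, the bound on the global dimension is needed only to locate the projective objects. The next lemma is proved in \cite[\S6]{SKT} for right noetherian rings, by means of the ascending chain condition.

\begin{lem} \label{lem:proj}
Let $\B$ and $(\X,\Y)$ be as in Section~\ref{sec:split}. If $\gldim \B \leq 2$, then $\Y$ contains each projective object $P$ of $\B$.
\end{lem}

\begin{proof}
Suppose that $f: X \to P$ is non-zero, where $X \in \C$. Put $G = \Img f$, and write $\Ker f = K' \oplus K''$ with $\pd K' \leq 1$ and $K'' \in \X$. We have $\pd G \leq 1$, because $\Ext^2_\B(G,-) \cong \Ext^3_\B(P/G,-) = 0$. Since $\pd X \geq 2$, it follows that $K'' \neq 0$.

On the other hand, $\Ext^1_\B(G,K'') \cong \Ext^2_\B(P/G,K'') = 0$. So the projection $\Ker f \to K''$ extends to $X$, and the subobject $K''$ is a direct summand of $X$. As $X$ is indecomposable, $K'' = X$. Hence $f = 0$, a contradiction.
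\end{proof}

\begin{proof}[Proof of the Main Theorem]
We have (i)$\iff$(ii) by Proposition~\ref{prop:SKT}, and (ii)$\implies$(iii) by Lemma~\ref{lem:easy}. If (iii) holds, the proof of Theorem~\ref{thm:split} for $\B = \modR$ provides a split torsion pair $(\X,\Y)$ with $\pd Y \leq 1$ for all $Y \in \Y$, and $R \in \Y$ by Lemma~\ref{lem:proj}. This is (ii). The cases (a)--(c) are covered by Proposition~\ref{prop:weights}.
\end{proof}

\begin{rem}
One case lies between the Main Theorem and Theorem~\ref{thm:counter}(1), and we leave it open. We do not know whether (iii) implies (ii) if one assumes only that each finitely presented module is a finite direct sum of indecomposables. By the Main Theorem, a counterexample cannot be semilocal, and it must have a finitely presented module of infinite uniform dimension.
\end{rem}

\section{Examples}
\label{sec:expl}

In this last section we prove Theorem~\ref{thm:counter}. Its three parts are Examples~\ref{expl:coherent}, \ref{expl:Z} and~\ref{expl:algebra}. We compose paths in a quiver from left to right, so that right modules are representations. We write $M_\alpha$ for the linear map by which an arrow $\alpha$ acts on $M$, and $S_i$ for the simple module at a vertex $i$.

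\begin{lem} \label{lem:monomial}
Let $\Lambda$ be a finite dimensional algebra over a field $k$, given by a quiver with zero relations $\alpha_1\beta_1, \dots, \alpha_r\beta_r$, where the $2r$ arrows $\alpha_i,\beta_i$ are pairwise distinct. Then $\Lambda$ has global dimension $\leq 2$, and for arbitrary $\Lambda$-modules $M$ and $N$,
\[ \Ext^2_\Lambda(M,N) \cong \bigoplus_{i=1}^r \Hom_k(\Ker M_{\alpha_i}, \Coker N_{\beta_i}). \]
\end{lem}

\begin{proof}
The relations do not overlap, so the minimal bimodule resolution of $\Lambda$ has just three terms, indexed by the vertices, the arrows and the relations \cite{Bar}. Hence $\Ext^*_\Lambda(M,N)$ is the cohomology of the complex
\[
\bigoplus_{v} \Hom_k(M_v,N_v) \to \bigoplus_{\alpha} \Hom_k(M_{s(\alpha)},N_{t(\alpha)}) \to \bigoplus_{i} \Hom_k(M_{s(\alpha_i)},N_{t(\beta_i)}),
\]
where $s$ and $t$ denote source and target. The second map sends $(\varphi_\alpha)$ to $(N_{\beta_i}\varphi_{\alpha_i} + \varphi_{\beta_i}M_{\alpha_i})_i$, and its cokernel is the space in the statement.
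\end{proof}

Our first ring is a directed union of finite dimensional quasi-tilted algebras.

\begin{expl} \label{expl:coherent}
Let $B$ be the algebra over a field $k$ given by the quiver
\[ 1 \overset{\alpha}\longrightarrow 2 \overset{\beta}\longrightarrow 3 \overset{\gamma}\longrightarrow 4 \]
with the relation $\beta\gamma = 0$. By Lemma~\ref{lem:monomial}, the simple projective module $S_4$ is the only indecomposable $B$-module of injective dimension $2$. In particular, $B$ is almost hereditary. By the same lemma, the uniserial module $H$ of length two with top $S_1$ and socle $S_2$ has projective dimension $2$.

Let $A \subseteq B$ be the subalgebra spanned by $e = e_1 + e_4$, $e_2$, $e_3$ and $\alpha$. It is the product of $k$ and the algebra of upper triangular $2 \times 2$ matrices. So $A$ is hereditary, and its only non-projective indecomposable module is the simple module $N$ with the resolution
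\[ 0 \longrightarrow e_2A \overset{\alpha\cdot}\longrightarrow eA \longrightarrow N \longrightarrow 0. \]
The induced map $e_2B \to eB = e_1B \oplus e_4B$ sends the basis $e_2,\beta$ to $\alpha,\alpha\beta$, so it is injective. Therefore $B$ is a flat left $A$-module, and $N \otimes_A B \cong S_1 \oplus S_4$.

Let $R$ be the ring of all sequences $(b_1,b_2,\dots)$ in $B$ which are eventually constant, with the eventual value in $A$. We view $A$ as a subring of constant sequences. Let $\varepsilon_i \in R$ be the central idempotent of the $i$th coordinate, and put $J = \bigoplus_i \varepsilon_iR$. Then $\varepsilon_iR \cong B$, $R/J \cong A$, and $R = A \oplus J$ is a flat left $A$-module.

\smallskip
\emph{The ring $R$ has right global dimension $2$.} The right ideal $J$ is projective and $R/J$ is hereditary, so each $R/J$-module has projective dimension $\leq 2$ over $R$. For any module $M$, the submodule $MJ = \bigoplus_i M\varepsilon_i$ is a direct sum of modules over the ring direct factors $\varepsilon_iR \cong B$. So $\pd MJ \leq 2$, and hence $\pd M \leq 2$. The value $2$ is attained over each factor $B$.

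\smallskip
\emph{The ring $R$ is right coherent and almost hereditary.} Put $\delta_n = 1 - \varepsilon_1 - \dots - \varepsilon_n$. Then $R = B^n \times \delta_nR$ is flat as a left module over its subring $R_n = B^n \times \delta_nA$. Each finite matrix over $R$ has entries in some $R_n$. So each finitely presented $R$-module is induced from some $R_n$, that is, it has the form
\[ M_1 \oplus \dots \oplus M_n \oplus (M_\infty \otimes_A \delta_nR), \]
where $M_i$ is a finite dimensional $\varepsilon_iR$-module and $M_\infty$ a finite dimensional $A$-module. By flatness it has a finite resolution by finitely generated projective modules, so $R$ is right coherent. Also by flatness, the last summand has projective dimension $\leq 1$. The projective and injective dimensions of the summands of $M_i$ are the same over $R$ as over $B$. Thus each finitely presented module is of the form $M' \oplus M''$ with $\pd M' \leq 1$ and $\id M'' \leq 1$ in $\ModR$.

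\smallskip
\emph{The ring $R$ does not satisfy} (ii). By Lemma~\ref{lem:easy}, it suffices to show that $\modR$ has no split torsion pair $(\X,\Y)$ as in Theorem~\ref{thm:split}(2). Suppose that it has one. In each coordinate $i$, the copy of $S_4$ must lie in $\Y$. The copy of $H$ must lie in $\X$, and hence so does its quotient $S_1$.

Write $M = N \otimes_A R$ as $X \oplus Y$ with $X \in \X$ and $Y \in \Y$. Since $M\varepsilon_i \cong S_1 \oplus S_4$ lies neither in $\X$ nor in $\Y$, both $X\varepsilon_i$ and $Y\varepsilon_i$ are non-zero for every $i$. However, $M/MJ \cong N$ is simple. So one of the modules $X$ and $Y$, call it $Z$, satisfies $Z = ZJ = \bigoplus_i Z\varepsilon_i$. As $Z$ is finitely generated, $Z\varepsilon_i = 0$ for almost all $i$, a contradiction.
\end{expl}

The examples concerning all modules come from non-split mixed abelian groups. The facts that we need are classical, the second one going back to Baer \cite{Bae} and Erd\H{o}s \cite{E}. We include the short proofs.

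\begin{lem} \label{lem:mixed}
Let $p$ be a prime element of a principal ideal domain $D$, and put $T = \bigoplus_{n \geq 0} D/p^{n+1}D$.
\begin{enumerate}
\item $\Ext^1_D(D[1/p],T) \neq 0$.
\item If $D = \Z$, then $\Ext^1_\Z(\Z^\N,T) \neq 0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The usual free resolution of $D[1/p]$ identifies the group in question with the cokernel of the map $T^\N \to T^\N$, $(s_n) \mapsto (s_n - ps_{n+1})$. Let $t_n \in T$ generate the summand $D/p^{n+1}D$. If $t_n = s_n - ps_{n+1}$ for all $n$, then
\[ s_0 = t_0 + pt_1 + \dots + p^nt_n + p^{n+1}s_{n+1}. \]
So the $n$th component of $s_0$ is $p^nt_n \neq 0$ for every $n$, which is impossible in a direct sum.

(2) Let $G \subseteq \Z^\N$ be the group of sequences that tend to $0$ $p$-adically, and let $F = \Z^{(\N)}$. The group $G/F$ is torsion-free and $p$-divisible of cardinality $\mathfrak c = 2^{\aleph_0}$. So it contains a direct sum of $\mathfrak c$ copies of $\Z[1/p]$. The functor $\Ext^1_\Z(-,T)$ takes monomorphisms to epimorphisms, so $\Ext^1_\Z(G/F,T)$ has at least $2^{\mathfrak c}$ elements by (1). The first term of the exact sequence
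\[ \Hom_\Z(F,T) \longrightarrow \Ext^1_\Z(G/F,T) \longrightarrow \Ext^1_\Z(G,T) \]
has only $\mathfrak c$ elements. Hence $\Ext^1_\Z(G,T) \neq 0$, and this group is a quotient of $\Ext^1_\Z(\Z^\N,T)$.
\end{proof}

Up to localization at $p$, the next ring is the opposite of the one in the last example of \cite{SKT}.

\begin{expl} \label{expl:Z}
Let $p$ be a prime, $k = \Z/p\Z$, and
\[ R = \begin{pmatrix} \Z & k \\ 0 & k \end{pmatrix}. \]
This ring is finitely generated as an abelian group, so it is noetherian on both sides. A right $R$-module is an additive map $\varphi: L \to V$ from an abelian group $L$ to a $k$-vector space $V$. The modules $(0 \to V)$ are projective, and so are the modules $P(F) = (F \to F/pF)$ with $F$ free abelian. A choice of a complement to $\Img \varphi$ in $V$ gives a decomposition
\begin{equation} \label{eq:decomp}
(L \to V) \cong (L \to \Img \varphi) \oplus (0 \to \Coker \varphi).
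\end{equation}

Let $M = (\varphi: L \to V)$ and $M' = (\varphi': L' \to V')$ be arbitrary modules, and put $L[p] = \{ l \in L \mid pl = 0 \}$. We claim that $\pd M \leq 2$ and
\begin{equation} \label{eq:ext}
\Ext^2_R(M,M') \cong \Hom_k(L[p],\Coker \varphi').
\end{equation}
By \eqref{eq:decomp}, we may assume that $\varphi$ is surjective. A free resolution $0 \to F_1 \to F_0 \to L \to 0$ then gives an epimorphism $P(F_0) \to M$. By \eqref{eq:decomp} again, its kernel is the direct sum of a projective module and $\Omega = (F_1 \to V_1)$, where $V_1$ is the image of the map $F_1/pF_1 \to F_0/pF_0$. The kernel of this last map is $\Tor_1^\Z(L,k) \cong L[p]$. So we have a projective resolution
\[ 0 \longrightarrow (0 \to L[p]) \longrightarrow P(F_1) \longrightarrow \Omega \longrightarrow 0. \]
Thus $\pd M \leq 2$, and $\Ext^2_R(M,M')$ is the cokernel of the induced map $\Hom_\Z(F_1,L') \to \Hom_k(L[p],V')$. As $F_1$ is free, the image of this map is $\Hom_k(L[p],\Img \varphi')$. This proves the claim.

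By \eqref{eq:ext}, the first summand in \eqref{eq:decomp} has injective dimension $\leq 1$. The second summand is projective. So $R$ satisfies (III).

Suppose now that $(\X,\Y)$ is a torsion pair as in (II). We regard abelian groups as $R$-modules via the exact full embedding $L \mapsto (L \to 0)$, which preserves sums and products. For $n \geq 1$, the module $\Z/p^n\Z$ is indecomposable, and it has projective dimension $2$ by \eqref{eq:ext}. So it lies in $\X$, and therefore $T = \bigoplus_{n \geq 1} \Z/p^n\Z \in \X$. On the other hand, $\Z \cong (p\Z \to 0)$ is a submodule of $P(\Z) \subseteq R$. So $\Z \in \Y$, and therefore $\Z^\N \in \Y$. By Lemma~\ref{lem:mixed}(2) we get $\Ext^1_R(\Y,\X) \neq 0$, a contradiction. Hence $R$ does not satisfy (II).
\end{expl}

\begin{rem}
In Example~\ref{expl:Z}, replace $\Z$ by a non-noetherian valuation domain $D$ with principal maximal ideal $pD$, and $k$ by $D/pD$. The resulting ring is semilocal. It is finitely presented as a $D$-module, so it is coherent. Formulas \eqref{eq:decomp} and \eqref{eq:ext} hold for finitely presented modules, with the same proof. We obtain almost hereditary rings covered by the Main Theorem which are neither right noetherian nor right semihereditary.
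\end{rem}

Finally, we show that (iii) does not pass to infinitely generated modules, even for finite dimensional algebras.

\begin{expl} \label{expl:algebra}
Let $k$ be a field, and let $R$ be the $k$-algebra given by the quiver
\[ 0 \overset{c}\longrightarrow 1 \underset{b}{\overset{a}\rightrightarrows} 2 \overset{d}\longrightarrow 3 \]
with the relations $ca = 0 = bd$. By Lemma~\ref{lem:monomial}, $R$ has global dimension $2$, and for an arbitrary module $M$,
\begin{equation} \label{eq:dims}
\begin{aligned}
\pd M \leq 1 &\iff M_c \text{ and } M_b \text{ are injective}, \\
\id M \leq 1 &\iff M_a \text{ and } M_d \text{ are surjective}.
\end{aligned}
\end{equation}

We first check (iii). The module $S_0$ is injective and $S_3$ is projective. Let $M$ be any other finite dimensional indecomposable module. Then $M_c$ is injective and $M_d$ is surjective, since otherwise $S_0$ or $S_3$ would split off. As $R$ is a string algebra, $M$ is a string module or a band module \cite[\S3]{BR}. The vertices $0$ and $3$ each meet just one arrow. So $c^{\pm 1}$ and $d^{\pm 1}$ occur in no band, and only as end letters in a string. It follows that the restriction of $M$ to the Kronecker quiver $1 \rightrightarrows 2$ is again a string or band module, hence indecomposable. By Kronecker's classification, $M_a$ and $M_b$ are both injective, or both surjective, or one of them is bijective. In each case $M_b$ is injective or $M_a$ is surjective. By \eqref{eq:dims}, $R$ is almost hereditary, and so it is quasi-tilted.

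For a $k[x]$-module $E$, let $\tilde E$ be the $R$-module $0 \to E \rightrightarrows E \to 0$ on which $a$ acts as $x$ and $b$ as $x-1$. Since $a-b$ acts as the identity, the functor $E \mapsto \tilde E$ is fully faithful. Lemma~\ref{lem:mixed}(1) provides a non-split exact sequence of $k[x]$-modules
\[ 0 \longrightarrow T \longrightarrow E \longrightarrow L \longrightarrow 0, \]
where $T = \bigoplus_{n \geq 1} k[x]/(x-1)^n$ and $L = k[x,(x-1)^{-1}]$.

Suppose that $\tilde E$ decomposes as required in (III). By \eqref{eq:dims}, this means that $E = E' \oplus E''$, where $x-1$ acts injectively on $E'$ and $x$ acts surjectively on $E''$. Then $T \subseteq E''$, so $L \cong E' \oplus E''/T$. Being a submodule of $k(x)$, the module $L$ is indecomposable. So $E'' = T$ or $E' = 0$. In the first case the sequence splits. In the second case $xL = L$, although $x$ is not a unit of $k[x,(x-1)^{-1}]$. Both cases are impossible, so $R$ does not satisfy (III). By Lemma~\ref{lem:easy}, it does not satisfy (II) either.
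\end{expl}

\end{document}
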